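# Splitting moment-angle complexes one vertex at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Amelotte and Briggs proved that, for a Gorenstein simplicial complex $K$, every tensor decomposition of $H^*(\mathcal Z_K;k)$ is realized by an equivariant product decomposition of the moment-angle complex $\mathcal Z_K$. We give a short proof directly from the definition of $\mathcal Z_K$, using only linear algebra and basic properties of cohomology. The proof does not use the Gorenstein hypothesis, so the theorem holds for every finite simplicial complex.

## 1. Introduction

Let $K$ be a simplicial complex on $[m]=\{1,\dots,m\}$, with $\varnothing\in K$, and let $D\subset\mathbb C$ be the closed unit disc. The *moment-angle complex* of $K$ is
$$
\mathcal Z_K=\bigl\{z\in D^m:\ \{i:|z_i|<1\}\in K\bigr\}.
$$
The torus $T^m$ acts on it coordinatewise. For $U\subseteq[m]$ we regard the full subcomplex $K_U=\{\sigma\in K:\sigma\subseteq U\}$ as a complex on $U$. Thus $\mathcal Z_{K_U}\subseteq D^U$, and $\mathcal Z_{K_\varnothing}$ is a point. We write $*$ for the join. Cohomology and tensor products are taken over an arbitrary field $k$.

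**Theorem.** *Let $K$ be any simplicial complex on $[m]$, and suppose that*
$$
H^*(\mathcal Z_K)\cong A_1\otimes\cdots\otimes A_\ell
$$
*as graded $k$-algebras. Then there is a partition $[m]=U_1\sqcup\dots\sqcup U_\ell$, with empty parts allowed, such that*
$$
K=K_{U_1}*\cdots*K_{U_\ell}\qquad\text{and}\qquad H^*(\mathcal Z_{K_{U_i}})\cong A_i\quad\text{for all }i.
$$
*In particular, regrouping coordinates is a $T^m$-equivariant homeomorphism*
$$
\mathcal Z_K\cong\mathcal Z_{K_{U_1}}\times\cdots\times\mathcal Z_{K_{U_\ell}}.
$$

**Previous results.** For $K$ Gorenstein over $k$, this is the main theorem of Amelotte and Briggs [1, Theorem 3.2]. Theirs is the only earlier proof I know. They deduced that products of $B$-rigid polytopes are $B$-rigid. This subsumed results of Choi, Panov and Suh [5] on products of simplices, and of Choi and Park [6] on the product of a polygon and a simplex.

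The proof in [1] uses the isomorphism of $H^*(\mathcal Z_K)$ with the Tor-algebra of the Stanley–Reisner ring [4], Hochster's formula [8], and the Avramov–Golod theorem [2]. The last of these supplies Poincaré duality, on which the argument depends: the partition is read off from the fundamental classes of the factors.

**What is new.** The proof below uses none of these results, and it removes the Gorenstein hypothesis. Its new ingredient is an elementary exchange lemma (Lemma 1), which shows that any single vertex can be deleted from one of two tensor factors. Applying it once to each vertex gives the partition. From [1] I keep the plan of projecting the factors to full subcomplexes and then examining minimal non-faces.

Section 2 contains the entire proof. Section 3 derives the consequences for $B$-rigidity and polytopes, and Section 4 compares the two proofs.

## 2. The proof

All algebras in this section are finite-dimensional, graded-commutative and connected. Connected means $A=k\oplus A^+$, where $A^+$ is the part of positive degree. Subalgebras and homomorphisms are graded and unital. For subalgebras $A,B\subseteq H$, we write $H=A\otimes B$ if multiplication $A\otimes B\to H$ is bijective. A product of subspaces means the span of the products of their elements.

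### The exchange lemma

**Lemma 1.** *Let $H=A\otimes B$, and let $e\colon H\to H$ be an algebra homomorphism with $e\circ e=e$ and $(\ker e)^2=0$. Then at least one of the following holds:*

1. *$e$ is injective on $A$ and $H=e(A)\otimes B$;*
2. *$e$ is injective on $B$ and $H=A\otimes e(B)$.*

*Proof.* Consider the graded ideals
$$
I=\{a\in A: e(a)\in HB^+\},\qquad J=\{b\in B: e(b)\in A^+H\}
$$
of $A$ and $B$. Suppose both are nonzero, and choose nonzero homogeneous $a\in I$ and $b\in J$ of the largest possible degrees. Then $aA^+=0$ and $B^+b=0$, so $a\,e(b)=0$ and $e(a)\,b=0$. Applying $e$ to the last equation gives $e(a)e(b)=0$. Hence
$$
ab=\bigl(a-e(a)\bigr)\bigl(b-e(b)\bigr)\in(\ker e)^2=0.
$$
This is impossible, since $a\otimes b\ne0$.

By symmetry we may therefore assume $I=0$. Then $e$ is injective on $A$ and $e(A)\cap HB^+=0$. Since $HB^+=AB^+$ has codimension $\dim A$, it follows that $H=e(A)+HB^+$. Substituting this equation into itself repeatedly gives $H=e(A)B$, because $B^+$ is nilpotent. So $e(A)\otimes B\to H$ is a surjection between spaces of equal dimension, and is bijective. ∎

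### Deleting vertices

Give $D$ the cell structure obtained by cutting it along the real axis. The space $\mathcal Z_K$ is a union of products of discs and circles, each containing $(1,\dots,1)$. It is therefore a finite connected subcomplex of $D^m$. Put $H=H^*(\mathcal Z_K)$.

For $U\subseteq[m]$, let $r_U\colon\mathcal Z_K\to\mathcal Z_K$ replace each coordinate outside $U$ by $1$. This is a retraction onto a copy of $\mathcal Z_{K_U}$. So $p_U=r_U^*$ is an idempotent algebra endomorphism of $H$, with image
$$
H_U:=p_U(H)\cong H^*(\mathcal Z_{K_U}).
$$
We have $H_{[m]}=H$, and $r_Ur_W=r_{W\cap U}$ gives
$$
p_W(H_U)=H_{W\cap U}.\tag{1}
$$

**Lemma 2.**

(a) *If $W\in K$, then $H_W=k$. If $W$ is a minimal non-face of $K$, then $H_W\neq k$.*

(b) *For each $v\in[m]$, the map $e_v=p_{[m]\setminus\{v\}}$ satisfies $(\ker e_v)^2=0$.*

*Proof.* (a) In the first case $\mathcal Z_{K_W}$ is the polydisc $D^W$. In the second it is the boundary of $D^W$, a sphere of dimension $2|W|-1$.

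(b) Cover $\mathcal Z_K$ by the two subcomplexes
$$
Z^\pm=\{z\in\mathcal Z_K:\ \pm\operatorname{Im}z_v\ge0\}.
$$
On each of them, move $z_v$ vertically to the corresponding unit semicircle, and then along that semicircle to $1$. The set $\{i:|z_i|<1\}$ never grows, so this is a homotopy in $\mathcal Z_K$ from the inclusion of $Z^\pm$ to the restriction of $r_{[m]\setminus\{v\}}$. Thus every class in $\ker e_v$ restricts to zero on both $Z^+$ and $Z^-$.

Given $x,y\in\ker e_v$, we can therefore lift $x$ to $H^*(\mathcal Z_K,Z^+)$ and $y$ to $H^*(\mathcal Z_K,Z^-)$. Then $xy$ is the image of the relative cup product of these lifts [7, §3.2], which lies in $H^*(\mathcal Z_K,Z^+\cup Z^-)=0$. ∎

### Proof of the Theorem

The case $\ell=1$ is trivial. By induction on $\ell$, splitting off one factor at a time, it suffices to treat $\ell=2$. By hypothesis there are subalgebras $A\cong A_1$ and $B\cong A_2$ such that
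$$
H=A\otimes B,\qquad A\subseteq H_U,\qquad B\subseteq H_V,\qquad U\cup V=[m],\tag{2}
$$
where initially $U=V=[m]$.

Suppose $v\in U\cap V$. By Lemma 2(b), Lemma 1 applies to $e_v$. In its first case, replace $(A,U)$ by $(e_v(A),U\setminus\{v\})$. Otherwise replace $(B,V)$ by $(e_v(B),V\setminus\{v\})$. By Lemma 1 and (1), this preserves (2) and the isomorphism types of $A$ and $B$. After $m$ such steps we have $[m]=U\sqcup V$.

For any $W\subseteq[m]$, applying $p_W$ to $H=AB$ gives
$$
H_W=p_W(A)\,p_W(B),\qquad p_W(A)\subseteq H_{W\cap U},\qquad p_W(B)\subseteq H_{W\cap V}.\tag{3}
$$

First take $W=U$. Then $p_U(A)=A$ and $p_U(B)=H_\varnothing=k$, so
$$
H^*(\mathcal Z_{K_U})\cong H_U=A\cong A_1.
$$
In the same way, $H^*(\mathcal Z_{K_V})\cong A_2$.

Next take $W$ to be a minimal non-face. If $W$ met both $U$ and $V$, then $W\cap U$ and $W\cap V$ would be proper subsets of $W$, hence faces. Then (3) and the first part of Lemma 2(a) would give $H_W=k$, contradicting the second part. So every minimal non-face lies in $U$ or in $V$.

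Consequently, a set $\sigma$ belongs to $K$ if and only if both $\sigma\cap U$ and $\sigma\cap V$ do. That is, $K=K_U*K_V$. By the definition of $\mathcal Z_K$, the equivariant identification $D^m=D^U\times D^V$ restricts to $\mathcal Z_K=\mathcal Z_{K_U}\times\mathcal Z_{K_V}$. ∎

## 3. Consequences

In this section, as in [1], every element of the ground set of a complex is assumed to be a vertex. A complex $K$ that is not a cone is *$B$-rigid over $k$* if every non-cone $L$ with $H^*(\mathcal Z_L)\cong H^*(\mathcal Z_K)$ as graded algebras is isomorphic to $K$. For Gorenstein complexes, the following is [1, Corollary 3.5].

**Corollary 3.** *If $K_1,\dots,K_\ell$ are $B$-rigid over $k$, then so is $K_1*\cdots*K_\ell$.*

*Proof.* A join is a cone exactly when one of its factors is, so $K=K_1*\cdots*K_\ell$ is not a cone. Let $L$ be a non-cone with $H^*(\mathcal Z_L)\cong H^*(\mathcal Z_K)$. By the Künneth formula, this algebra is $\bigotimes_iH^*(\mathcal Z_{K_i})$. The Theorem gives $L=L_1*\cdots*L_\ell$ with $H^*(\mathcal Z_{L_i})\cong H^*(\mathcal Z_{K_i})$. No $L_i$ is a cone, so $L_i\cong K_i$ for all $i$, and $L\cong K$. ∎

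For a simple polytope $P$ with facets $F_1,\dots,F_m$, put
$$
K_P=\Bigl\{\sigma\subseteq[m]:\bigcap_{j\in\sigma}F_j\ne\varnothing\Bigr\},\qquad \mathcal Z_P=\mathcal Z_{K_P}.
$$
The complex $K_P$ determines the combinatorial type of $P$, and $K_{P\times Q}=K_P*K_Q$. The polytope $P$ is *$B$-rigid over $k$* if $H^*(\mathcal Z_P)$ determines its combinatorial type among simple polytopes. We recover the polytopal statements of [1].

**Corollary 4.** *If $H^*(\mathcal Z_P)\cong A_1\otimes\cdots\otimes A_\ell$, then $P$ is combinatorially equivalent to a product $P_1\times\cdots\times P_\ell$ of simple polytopes with $H^*(\mathcal Z_{P_i})\cong A_i$. Hence a finite product of polytopes that are $B$-rigid over $k$ is $B$-rigid over $k$.*

*Proof.* Write $K_P=L_1*\cdots*L_\ell$ as in the Theorem. Fix $i$, and let $\tau$ be a maximal face of the join of the other factors. Then $L_i$ is the link of $\tau$ in $K_P$. So $L_i=K_{P_i}$ for the face $P_i=\bigcap_{j\in\tau}F_j$, which is a simple polytope. This proves the first assertion.

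For the second, let $Q_1,\dots,Q_\ell$ be $B$-rigid over $k$, and suppose $H^*(\mathcal Z_P)\cong H^*(\mathcal Z_{Q_1\times\cdots\times Q_\ell})$. Apply the first assertion with $A_i=H^*(\mathcal Z_{Q_i})$. By rigidity, each $P_i$ is combinatorially equivalent to $Q_i$. ∎

The smooth refinement [1, Remark 3.4] also follows. Give $\mathcal Z_P$ its standard smooth structure as an intersection of quadrics [4, §6.1], a construction that takes products of polytopes to products of manifolds. Bosio and Meersseman [3, Theorem 4.1] proved that combinatorially equivalent simple polytopes have equivariantly diffeomorphic moment-angle manifolds. So in Corollary 4, $\mathcal Z_P$ is equivariantly diffeomorphic to $\mathcal Z_{P_1}\times\cdots\times\mathcal Z_{P_\ell}$.

## 4. Comparison and credits

| Task | Proof in [1] | Proof here |
|---|---|---|
| Control products in $H^*(\mathcal Z_K)$ | The Tor-algebra isomorphism and Hochster's formula | Cut one disc in half (Lemma 2(b)) |
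| Move the factors to disjoint vertex sets | Reduction to non-cones, the Avramov–Golod theorem, duality for the factors, and the multidegree of the top class | Apply Lemma 1 to each vertex |
| Locate the minimal non-faces | A Koszul basis of $\operatorname{Tor}_1$ and its indecomposability | The boundary of a polydisc is a sphere (Lemma 2(a)) |
| Hypothesis on $K$ | Gorenstein over $k$ | None |

When $H$ satisfies Poincaré duality, the elements $a$ and $b$ in the proof of Lemma 1 are the fundamental classes of $A$ and $B$, which are the classes used in [1]. Duality is needed there so that one class per factor detects injectivity of every projection. When only one vertex is deleted at a time, $a$ and $b$ can be chosen afresh at each step, and duality becomes unnecessary.

The facts in Lemma 2 are well known. Part (b) is usually deduced from the square-free multigrading in Hochster's formula. The direct proof above adapts the classical argument that cup products vanish in a suspension.

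Lemma 1 is in the spirit of the Steinitz and Krull–Schmidt exchange arguments, and its last step is the usual proof of Nakayama's lemma. In a related direction, Horst [9] (in characteristic zero) and Sakurai [10] proved uniqueness of irreducible tensor factorizations for split finite-dimensional local algebras. Those results compare abstract factorizations rather than producing a partition of the vertices, and they are not used here.
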